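\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\lp}{\mathrm{lp}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{An Asymptotically Optimal Approximation Algorithm for Minimum-Weight $(k,m)$--Connected Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let a graph have nonnegative node weights and maximum degree $\delta$. A node set is a $(k,m)$CDS if it induces a $k$-connected subgraph and each node outside it has at least $m$ neighbors in it. For all $m\geq k\geq1$, we give a randomized polynomial-time algorithm for the minimum-weight $(k,m)$CDS problem with approximation ratio
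$$\ln\delta+O\big(H(k)^2+H(k)\ln\ln\delta\big),$$
where $H(k)=\sum_{i=1}^k1/i$. For each fixed pair $m\geq k$, this is best possible up to an additive $O(\ln\ln\delta)$, unless $\mathrm{NP}=\mathrm{RP}$. The earlier ratios were $2H(\delta+m-1)$ for $k=1$ and $O(k\ln n)$ for general $k$ on $n$ nodes. For $k=1$ we also give a deterministic algorithm with ratio $2+\ln(2\delta+m-2)$.
\end{abstract}

\section{Introduction}

A node set $C$ of a graph $G=(V,E)$ is an {\em $m$-fold dominating set} ($m$-DS) if each node of $V\setminus C$ has at least $m$ neighbors in $C$. If, in addition, the induced subgraph $G[C]$ is $k$-connected, then $C$ is a {\em $(k,m)$CDS}. The case $k=m=1$ is the classical connected dominating set (CDS). Given node weights, the MinW$(k,m)$CDS problem asks for a lightest $(k,m)$CDS.

The problem models the choice of a fault-tolerant virtual backbone in a wireless network \cite{Dai}. When $m\geq k$, the backbone stays connected and still reaches every surviving node after any $k-1$ failures.

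Let $n=|V|$ and let $\delta$ be the maximum degree. For $k=m=1$, Guha and Khuller \cite{Guha1} obtained ratio $(1.35+\varepsilon)\ln n$. For $k=1$ and any $m$, Zhou, Ran, Pardalos, Zhang, Tang and Du \cite{Source} obtained ratio $2H(\delta+m-1)$. For $m\geq k$, Nutov \cite{Nutov} obtained ratio $O(k\ln n)$, and the authors of \cite{Source} asked whether its hidden constant can be lowered. The lower bound inherited from dominating set is only $\ln\delta-O(\ln\ln\delta)$ \cite{CC}.

In this paper we show that the right coefficient of $\ln\delta$ is $1$, for $k=1$ and for every fixed $k$. Our algorithm for $m\geq k$ has ratio
$$\ln\delta+O\big(H(k)^2+H(k)\ln\ln\delta\big)$$
(Theorem \ref{thm:main}). This is $(1+o(1))\ln\delta$ whenever $\ln k=o(\sqrt{\ln\delta})$, and it is $O(H(k)\ln\delta)$ for all $k$. Thus both the factor $2$ of \cite{Source} and the factor $k$ of \cite{Nutov} disappear from the leading term. For $k=1$, a separate greedy algorithm improves on $2H(\delta+m-1)$ for every $\delta\geq3$ and every $m$ (Theorem \ref{thm:one}).

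\section{Preliminaries}

For $A\subseteq V$, let $N(A)$ be the set of nodes outside $A$ that have a neighbor in $A$, and let $N[A]=A\cup N(A)$. For a vector $x$ indexed by $V$, write $x(A)=\sum_{v\in A}x_v$. We abbreviate $C\cup\{u\}$ to $C+u$.

\begin{definition}[MinW$(k,m)$CDS]
{\rm The input is a graph $G=(V,E)$, a nonnegative rational cost $c(v)$ for each node, and integers $m\geq k\geq1$. The goal is an $m$-DS $C$ of minimum cost $c(C)$ such that deleting fewer than $k$ nodes never disconnects $G[C]$. The minimum cost is denoted by $\opt$.}
\end{definition}

This is the convention of \cite{Source}. If one also requires $|C|\geq k+1$, adding a cheapest missing node to a solution of size $k$ increases our ratios by at most $1$.

We assume that the instance is feasible. We also assume $m\leq\delta$, since otherwise $V$ is the only $m$-DS, and $\delta\geq3$, since paths and cycles are easily solved exactly. Put $c_C(v)=0$ for $v\in C$ and $c_C(v)=c(v)$ for $v\notin C$.

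A {\em side} is a nonempty set $A$ with $N[A]\neq V$.

\begin{lemma}\label{lem:cut}
An $m$-DS $C$ is a $(k,m)$CDS if and only if $|N(A)\cap C|\geq k$ for every side $A$.
\end{lemma}
\begin{proof}
Let $A$ be a side such that $X=N(A)\cap C$ has fewer than $k$ nodes. Take $a\in A$ and $b\notin N[A]$. Each of $a,b$ lies in $C\setminus X$ or has a neighbor there. If $G[C\setminus X]$ were connected, some path from $a$ to $b$ would avoid $N(A)$, which is impossible. Conversely, if $|X|<k$ and $G[C\setminus X]$ is disconnected, then any of its components is a side $A$ with $N(A)\cap C\subseteq X$.
\end{proof}

We use the linear program that minimizes $\sum_vc(v)x_v$ over $x\in[0,1]^V$ subject to $x(V)\geq k$ and
\begin{align}
x(N(A))&\geq k &&\text{for each side }A,\label{eq:lpcut}\\
x(N(v)\setminus D)+(m-|D|)x_v&\geq m-|D| &&\text{for }v\in V,\ D\subseteq N(v),\ |D|<m.\label{eq:lpdom}
\end{align}
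The constraints \eqref{eq:lpdom} are knapsack-cover inequalities \cite{Carr}. Every $(k,m)$CDS gives a feasible vector. The constraints can be separated by minimum node cuts and by sorting, so the program is solvable in polynomial time. Its value is denoted by $\lp$, and $\lp\leq\opt$.

As in \cite{Source}, let $q_C(v)=\max\{0,m-|N(v)\cap C|\}$ for $v\notin C$, let $q_C(v)=0$ for $v\in C$, and let $q(C)=\sum_vq_C(v)$. We need a weighted version of this function:
$$\varphi(C)=\int_0^\infty q(C\cup V_s)\,ds,\qquad\text{where } V_s=\{v:c(v)\leq s\}.$$

\begin{lemma}\label{lem:dom}
$(a)$ Any set $C$ can be extended to an $m$-DS in polynomial time at additional cost at most $\varphi(C)$.

$(b)$ If $x\geq0$ satisfies \eqref{eq:lpdom}, then for every $C$,
$$\sum_ux_u\big(\varphi(C)-\varphi(C+u)\big)\geq\varphi(C),$$
and $\varphi(C)\leq(\delta+m)\sum_uc(u)x_u$.
\end{lemma}
\begin{proof}
$(a)$ Treat separately each $v$ with $d=q_C(v)>0$. If $v$ has fewer than $d$ neighbors outside $C$ that are cheaper than $v$, add $v$. Otherwise add its $d$ cheapest neighbors outside $C$. In both cases the cost is at most $\int_0^\infty q_{C\cup V_s}(v)\,ds$.

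$(b)$ Fix $s$ and $v$ with $d=q_{C\cup V_s}(v)>0$. Adding $v$ lowers this number by $d$, and adding a neighbor of $v$ outside $C\cup V_s$ lowers it by $1$. By \eqref{eq:lpdom}, the $x$-weighted sum of these decreases is at least $d$. Summing over $v$ and integrating over $s$ gives the first inequality. The second follows, because $\varphi(C)-\varphi(C+u)\leq(\delta+m)c(u)$.
\end{proof}

\section{Main Results}

We state the algorithm first. Its analysis occupies Sections \ref{sec:cover}--\ref{sec:ratio}, and Section \ref{sec:one} returns to the case $k=1$.

\subsection{Algorithm}

Fix an optimal solution $x$ of the linear program. To {\em sample at rate $\theta$}, give each node $v$ an independent exponential clock of rate $x_v$, and take the nodes whose clocks ring by time $\theta$. Node $v$ is taken with probability $1-e^{-\theta x_v}\leq\theta x_v$, so the sample has expected cost at most $\theta\cdot\lp$.

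The algorithm takes one sample at rate $\ln\delta$ and then raises the connectivity by one in each round. Call $(C,\ell,r)$ a {\em stage} if $C$ is an $m$-DS, $r\in V$, $0\leq\ell<k$, and every side has at least $\ell$ neighbors in $C$. For a stage, put $j=k-\ell$ and
$$\F(C)=\{A\neq\emptyset:\ r\notin N[A],\ |N(A)\cap C|=\ell\}.$$
The function $A\mapsto|N(A)\cap C|$ is submodular. Hence $\F(C)$ is {\em intersecting}: if two members meet, then their intersection and their union are members. By \eqref{eq:lpcut},
\begin{equation}\label{eq:res}
x(N(A)\setminus C)\geq j\qquad\text{for all }A\in\F(C).
\end{equation}
If $C'\supseteq C$, then $\F(C')$ consists of those members of $\F(C)$ that have no neighbor in $C'\setminus C$.

An {\em arc} is an ordered pair $(a,u)$ with $au\in E$ and $u\notin C$. Its cost is the cost $c(u)$ of its head. It {\em leaves} $A$ if $a\in A$ and $u\notin A$. A {\em cover} is an arc set containing an arc leaving each member of $\F(C)$. Covers exist by \eqref{eq:res}. Let $\Psi(C)$ be the minimum cost of a cover.

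Given weights $y_A\geq0$ on the members, the {\em load} of an arc is the total weight of the members it leaves. An arc is {\em tight} if its load equals its cost, and a member is {\em open} if no tight arc leaves it. Order the subsets of $V$ by size, breaking ties lexicographically.

\begin{algorithm}[ht]
\caption{}\label{alg1}
Input: An instance of MinW$(k,m)$CDS.

Output: A $(k,m)$CDS $C$.
\begin{algorithmic}[1]
\State Compute $x$. Set $t\leftarrow\ln\delta$ and $t'\leftarrow4\ln(k^3t)$.
\State Let $Q$ be a set of $k$ cheapest nodes, and let $R$ be a sample at rate $t$.
\State Extend $Q\cup R$ to an $m$-DS $C$ by Lemma \ref{lem:dom}$(a)$.
\For{$\ell=0,\ldots,k-1$}
  \If{some side has exactly $\ell$ neighbors in $C$}
    \State Add to $C$ a cheapest node $r$ of $V\setminus C$.\label{line:root}
    \State Add to $C$ a new independent sample at rate $t'/(k-\ell)$.\label{line:sample}
    \State Add to $C$ the heads of the arcs returned by Algorithm \ref{alg2} on $(C,\ell,r)$.\label{line:cover}
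  \EndIf
\EndFor
\State Output $C$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{}\label{alg2}
Input: A stage $(C,\ell,r)$.

Output: A cheapest cover of $\F(C)$.
\begin{algorithmic}[1]
\State Set $y\leftarrow0$.
\While{some member is open}
  \State Choose the first open member $A$, and raise $y_A$ until an arc leaving $A$ is tight.
\EndWhile
\State Scan the tight arcs in the reverse of the order in which they became tight. Delete an arc whenever the remaining tight arcs still form a cover.
\State Output the remaining tight arcs.
\end{algorithmic}
\end{algorithm}

A cover pays for a node once for each arc entering it, so in general it may cost about $\delta$ times too much. The main point of the analysis is that the single sample $R$ reduces this loss to $O(k^2\ln\delta)$ in all rounds at once, even though the later stages depend on $R$. The small samples of line \ref{line:sample} then reduce the loss to its logarithm.

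\subsection{Finding a Cheapest Cover}\label{sec:cover}

Algorithm \ref{alg2} is Frank's two-phase method for intersecting families (see \cite{Frank}). We include the short proof of the properties that we use. Let $\LL=\{A:y_A>0\}$.

\begin{lemma}\label{lem:frank}
$(a)$ Algorithm \ref{alg2} runs in polynomial time.

$(b)$ The family $\LL$ is laminar, and the output is a cheapest cover, of cost $\sum_Ay_A$. This remains true for any intersecting subfamily of $\F(C)$, and for any rule that chooses inclusion-minimal open members.

$(c)$ For $Z\subseteq V$, the weights of the members disjoint from $Z$ are those obtained by running the algorithm on these members alone.
\end{lemma}
\begin{proof}
The open members form an intersecting family. Therefore,
\begin{equation}\label{eq:atom}
\text{when $A$ is chosen, every open member meeting $A$ contains $A$.}
\end{equation}

$(a)$ Each iteration makes a new arc tight. The smallest open member containing a given node $a$, if there is one, is found by a minimum cut computation: minimize $|N(A)\cap C|$ over the sets $A$ that contain $a$, avoid $N[r]$, and are left by no tight arc. The first open member is one of these at most $n$ sets.

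$(b)$ Laminarity follows from \eqref{eq:atom}. No load exceeds the cost of its arc, so every cover costs at least $\sum_Ay_A$. The output arcs are tight, so it suffices to show that only one of them leaves each $A\in\LL$.

Suppose that $e_1$ and $e_2$ both do. When $e_i$ was scanned, it was the only remaining tight arc leaving some member $B_i$. By the order of the scan, $B_i$ was open when $A$ was chosen. It contains the tail of $e_i$, so $A\subseteq B_i$. An output arc leaving $B_1\cup B_2$ must be $e_1$ or $e_2$. Its tail is in $A$, so it leaves both $B_1$ and $B_2$, a contradiction.

$(c)$ By \eqref{eq:atom}, a chosen set that meets $Z$ is disjoint from all open members avoiding $Z$. Raising its weight changes the load of no arc leaving such a member. By induction, the open members avoiding $Z$, and the loads of the arcs leaving them, evolve identically in the two runs.
\end{proof}

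We next describe the weights geometrically. View $\LL$ as a forest under inclusion. The {\em height} $h(A)$ is $y_A$ plus the largest height of a child of $A$, or just $y_A$ if $A$ is a leaf. A {\em point} is a pair $(A,h)$ with $A\in\LL$ and $h(A)-y_A<h\leq h(A)$, and $h$ is its height. We measure sets of points by length, so the total measure is $\Psi(C)$. Distinct sets carrying points of the same height are disjoint.

Link each non-leaf to one child of largest height. This partitions $\LL$ into {\em chains}. The heights of the points of a chain $P$ fill an interval $(0,\lambda(P)]$ exactly once, and $\sum_P\lambda(P)=\Psi(C)$. For $v\notin C$,
\begin{equation}\label{eq:chain}
\text{the points $(A,h)$ of one chain with $v\in N(A)$ have measure at most $c(v)$,}
\end{equation}
because an arc from the smallest such set to $v$ leaves all of them.

Each chain $P$ marks the following points as {\em exceptional}:
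\begin{itemize}
\item its own points of height at least $3\lambda(P)/4$;
\item if its top set has a parent $B$, the points on the chain of $B$ with height in $[b-\lambda(P)/4,\,b]$, where $b=h(B)-y_B$.
\end{itemize}
All other points are {\em ordinary}.

\begin{lemma}\label{lem:points}
The ordinary points have measure at least $\Psi(C)/2$. For each $v\notin C$, the ordinary points $(A,h)$ with $v\in N(A)$ and $h\geq4c(v)$ have measure at most $c(v)$.
\end{lemma}
\begin{proof}
A chain $P$ marks measure at most $\lambda(P)/2$, which gives the first assertion. For the second, by \eqref{eq:chain}, it suffices to show that all such points lie on one chain.

Let $(A,h)$ be such a point, on a chain $P$. If no set of $P$ contained $v$, then \eqref{eq:chain} would give $\lambda(P)-h\leq c(v)\leq h/4$, and the point would be exceptional. So let $B$ be the smallest set of $P$ containing $v$, and put $b=h(B)-y_B$. By \eqref{eq:chain}, $0\leq b-h\leq c(v)$.

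If a child $B'$ of $B$ contains $v$, then $B'$ is the top of another chain. As $(A,h)$ is ordinary, $h(B')/4<b-h\leq c(v)$. Thus $B$ is the smallest set of $\LL$ that contains $v$ and has height at least $4c(v)$. This determines $P$ from $v$.
\end{proof}

\subsection{The Effect of the First Sample}

In this subsection, the clocks are those defining $R$. Note that $t>1$, and put $\beta=6k^2t$. An {\em $i$-fan} from a node $a$ to a set $T$ consists of $i$ paths from $a$ to nodes of $T\setminus\{a\}$, any two of which share only $a$.

The next lemma builds a random $k$-fan that ends at nodes of $Q\cup R$ and, with at most $k$ exceptions, uses each inner node $v$ with probability $O(k^2t\,x_v)$. It serves only the analysis. It will be applied with $W$ a set of expensive nodes.

\begin{lemma}\label{lem:fan}
Fix $W\subseteq V\setminus Q$ and $a\in V\setminus Q$, and let $L=V\setminus(Q\cup W\cup\{a\})$. From the clocks and additional independent randomness, one can define sets $\Gamma,\Gamma'\subseteq L$ such that

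$(i)$ $|\Gamma'|\leq k$, and $\Pr[v\in\Gamma\mid\text{the clocks}]\leq\beta x_v$ for each $v\in L$;

$(ii)$ with probability at least $1-ke^{1-t}$, there is a $k$-fan from $a$ to $Q\cup(R\cap W)$ whose inner nodes all lie in $\Gamma\cup\Gamma'$.
\end{lemma}
\begin{proof}
Put $\eta=1/(2kt)$. Let time run from $0$, past $t$ if necessary. At each moment, let $T$ consist of $Q$ and the nodes of $W\setminus\{a\}$ whose clocks have rung. We proceed in phases $i=0,\ldots,k-1$. Phase $i$ starts with an $i$-fan from $a$ to $T$ with inner nodes in $L$, and produces such an $(i+1)$-fan. Let $U$ be the node set of the $i$-fan, including $a$.

If $a\in K\subseteq L+a$, then each path of the fan meets $N(K)$. Call such a set $K$ a {\em barrier} if
$$|N(K)\cap(U\cup T)|=i\qquad\text{and}\qquad x\big((N(K)\cap L)\setminus U\big)<\eta .$$
In that case each path has exactly one node in $N(K)$. The nodes before it are in $K$, and the nodes after it are outside $N[K]$. Also, $N(K)$ contains no node of $T\setminus U$.

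\medskip
{\bf Claim 1.} Let $Y\subseteq L$, and suppose that every barrier has a neighbor in $Y\setminus U$. Then there is a random set $Z\subseteq L$ with $\Pr[v\in Z]\leq x_v/\eta$ for all $v$, such that some $(i+1)$-fan from $a$ to $T$ has its inner nodes in $(U\cap L)\cup Y\cup Z$.

\medskip
Form the usual flow network with source $a^+$. It has a unit arc $v^-\to v^+$ for each $v\in L$, and a unit arc from $v^-$ to the sink for each $v\in T$. It has an uncapacitated arc $v^+\to w^-$ whenever $v\in L+a$ and $w\in L\cup T$ are adjacent. The fan is a flow of value $i$. In its residual graph, give the arc $v^-\to v^+$ the new capacity $x_v$ for $v\in L\setminus(U\cup Y)$, and give all other residual arcs infinite capacity.

Suppose that a cut with source side $\Sigma$ has new capacity below $\eta$, and let $K=\{v:v^+\in\Sigma\}$. For each $w\in N(K)\cap(L\cup T)$, the unit arc of $w$ leaves $\Sigma$. No arc carrying flow enters $\Sigma$, so each path of the fan leaves $\Sigma$ only once. Hence $|N(K)\cap U|=i$. Moreover, $N(K)$ avoids $(T\cup Y)\setminus U$, and $x((N(K)\cap L)\setminus U)<\eta$. So $K$ is a barrier with no neighbor in $Y\setminus U$, contrary to the hypothesis.

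Thus the residual graph carries a flow of value $\eta$ under the new capacities. Decompose it into simple paths, choose one with probability proportional to its value, and augment the fan along it. Let $Z$ be the set of nodes of $L\setminus(U\cup Y)$ that this path uses. This proves Claim 1.

\medskip
If there is no barrier, we apply Claim 1 with $Y=\emptyset$, and the phase takes no time. Suppose now that barriers exist. For each path of the fan, choose a barrier whose neighbor on that path is as close to $a$ as possible. Let $X$ be the set of these $i$ neighbors, and let $K_0$ be the intersection of the chosen barriers. If $i=0$, let $K_0$ be any barrier. Then $K_0\cap U$ consists of $a$ and the nodes preceding $X$ on the paths. Consequently,
\begin{equation}\label{eq:K0}
N(K_0)\cap(U\cup T)=X,\qquad\text{and every barrier contains }K_0\cap U.
\end{equation}

Let $G'=G[K_0\cup(L\setminus U)]$. Give a node $v$ of $G'$ infinite capacity if $v\in U$, and capacity $x_v$ otherwise. For $K\subseteq K_0$, let $\mu(K)$ be the capacity of its neighborhood in $G'$. Since $K_0$ is an intersection of at most $k$ barriers, $\mu(K_0)\leq k\eta$. An {\em atom} is an inclusion-minimal nonempty set $D\subseteq K_0$ with $\mu(D)\leq2k\eta$.

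\medskip
{\bf Claim 2.} $(a)$ There is a random path in $G'$ from $a$ to a node of some atom that contains each $w\notin U$ with probability at most $x_w/(k\eta)$.

$(b)$ For any nodes $b,v$ of one atom, there is a random path in $G'$ from $b$ to $v$ that has each $w\notin U$ as an inner node with probability at most $x_w/(k\eta)$.

\medskip
By the max-flow min-cut theorem, it suffices in each case to exclude a separating node set $Z$ of capacity below $k\eta$.

In $(a)$, let $K$ be the intersection of $K_0$ with the component of $a$ in $G'-Z$. Then $\mu(K)\leq\mu(K_0)+k\eta\leq2k\eta$. So $K$ contains an atom, and $Z$ does not separate $a$ from the atoms.

In $(b)$, let $D_1$ and $D_2$ be the intersections of the atom $D$ with the components of $b$ and $v$ in $G'-Z$. A neighbor of $D_1$ or $D_2$ outside $Z$ is a neighbor of $D$ in the corresponding component. So $\mu(D_1)+\mu(D_2)\leq\mu(D)+2k\eta\leq4k\eta$, contradicting the minimality of $D$. This proves Claim 2.

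\medskip
Choose a path as in Claim 2$(a)$. Let $b$ be its last node, and let $D$ be an atom containing $b$. By \eqref{eq:K0}, $N[D]$ contains at most $i<k$ nodes of $Q$, so $D$ is a side. Its neighbors outside $G'$ lie in $X$ or in $W\setminus(T+a)$. Hence \eqref{eq:lpcut} gives
\begin{equation}\label{eq:rate}
x\big((N(D)\cap W)\setminus(T+a)\big)\geq k-i-2k\eta\geq(k-i)(1-1/t).
\end{equation}
Wait until the first clock in this set rings, say that of $u$, and update $T$. Take a neighbor $v\in D$ of $u$, and choose a path from $b$ to $v$ as in Claim 2$(b)$. Let $Y$ be the set of nodes other than $a$ on the two paths.

We check the hypothesis of Claim 1 for the updated $T$. A barrier $K$ for the updated set was also a barrier before, so it contains $Y\cap U$ by \eqref{eq:K0}. If $K$ had no neighbor in $Y\setminus U$, it would contain the whole connected set $Y+a$. Then $u\in T\setminus U$ would be a neighbor of $K$, which is impossible. So Claim 1 applies and completes the phase.

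In each phase, put into $\Gamma$ the set $Z$ of Claim 1. Also put into $\Gamma$ the nodes outside $U$ that lie on the first path or are inner nodes of the second. Put $v$ into $\Gamma'$, unless $v=a$. By induction, all inner nodes of the fan are in $\Gamma\cup\Gamma'$. Each path is chosen with new randomness, so its probability bound holds conditionally on all clocks and all earlier choices. Summing over the phases gives $(i)$, since
$$k\Big(\frac1\eta+\frac2{k\eta}\Big)=2k(k+2)t\leq\beta.$$

The atom of a phase is chosen without looking at the future of the clocks. By \eqref{eq:rate}, the total duration is therefore stochastically dominated by a sum of independent exponential variables of rates $d(1-1/t)$, for $d=1,\ldots,k$. This sum is distributed as the maximum of $k$ independent exponential variables of rate $1-1/t$. It exceeds $t$ with probability at most $ke^{1-t}$, which proves $(ii)$.
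\end{proof}

\begin{lemma}\label{lem:first}
Let $M$ be the largest value of $\Psi(C)$ over all stages $(C,\ell,r)$ with $C\supseteq Q\cup R$. Then $\E M\leq10^4k^2t\cdot\lp$.
\end{lemma}
\begin{proof}
A {\em scale} is an integer power $\sigma$ of $4/3$. For each scale, put
$$W_\sigma=\{v\notin Q:c(v)>\sigma/(32k)\}.$$
Summing a geometric series for each node gives
\begin{equation}\label{eq:scales}
\sum_\sigma\sigma\,x(W_\sigma)\leq128k\cdot\lp .
\end{equation}
For $a\notin Q$, apply Lemma \ref{lem:fan} to $W_\sigma$ and $a$. Let $f_\sigma(a)$ be the conditional probability, given the clocks, that the fan in $(ii)$ does not exist. Then $\E f_\sigma(a)\leq ek/\delta$.

Now fix the clocks and any stage with $C\supseteq Q\cup R$. Call a chain $P$ {\em good} if its ordinary points have measure at least $\lambda(P)/4$. By Lemma \ref{lem:points}, the other chains have total length at most $2\Psi(C)/3$. Let $\sigma(P)$ be the scale with $\sigma(P)\leq\lambda(P)<4\sigma(P)/3$. Then
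\begin{equation}\label{eq:good}
\Psi(C)\leq4\sum_{P\text{ good}}\sigma(P).
\end{equation}

For a good chain $P$ of scale $\sigma$, let $J(P)$ be the set of its ordinary points of height at least $\sigma/(8k)$. It has measure at least $\sigma/8$. Split it by height into a lower and an upper half, each of measure at least $\sigma/16$. Let $A_P$ be the largest set carrying a point of $J(P)$.

The sets $A_P$ of one scale $\sigma$ are pairwise disjoint. Indeed, if $A_P\subsetneq A_{P'}$, then all points of $A_{P'}$ have height above $\lambda(P)\geq\sigma$. But the ordinary points of $P'$ have height below $3\lambda(P')/4<\sigma$.

Let $\Lambda(P)$ be the integral of $x(N(A)\setminus(C\cup W_\sigma))$ over the points $(A,h)\in J(P)$. Each node $v$ counted at such a point satisfies $4c(v)\leq h$. So Lemma \ref{lem:points} gives $\sum_P\Lambda(P)\leq\lp$. Call $P$ {\em paid} if $\Lambda(P)\geq\sigma(P)/(64\beta)$. Then
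\begin{equation}\label{eq:paid}
\sum_{P\text{ paid}}\sigma(P)\leq64\beta\cdot\lp .
\end{equation}

It remains to count the unpaid good chains $P$ of a scale $\sigma$. The lower half of $J(P)$ has a point at which the integrand is below $1/(4\beta)\leq1/2$. Let $B_P\subseteq A_P$ be the set carrying it. By \eqref{eq:res},
\begin{equation}\label{eq:half}
x(N(B_P)\cap W_\sigma)\geq1/2 .
\end{equation}
In particular, such chains exist only if $x(W_\sigma)\geq1/2$. By disjointness, the number of them for which $A_P$ meets $Q\cup(R\cap W_\sigma)$ is at most $2k\,x(W_\sigma)+|R\cap W_\sigma|$.

Suppose that $A_P$ avoids $Q\cup(R\cap W_\sigma)$. We show that $f_\sigma(a)\geq1/2$ for every $a\in B_P$. If the fan from $a$ exists, then for each point $(A,h)$ of the upper half of $J(P)$, all $k$ paths meet $N(A)$. Only $\ell<k$ nodes of $N(A)$ lie in $C$, and the paths end in $C$. So $N(A)$ contains a node of $(\Gamma\cup\Gamma')\setminus C$. By \eqref{eq:chain}, the nodes of $\Gamma'\setminus C$ account for points of measure at most $k\cdot\sigma/(32k)=\sigma/32$. Thus the existence of the fan forces
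$$\int_{J(P)}|(N(A)\cap\Gamma)\setminus C|\ \geq\ \sigma/32 .$$
Given the clocks, this integral has expectation at most $\beta\Lambda(P)<\sigma/64$. Markov's inequality gives $f_\sigma(a)\geq1/2$.

By \eqref{eq:half} and disjointness, the number of chains of this last kind is at most $4\sum_{a\notin Q}x(N(a)\cap W_\sigma)f_\sigma(a)$. Altogether, the number of unpaid good chains of scale $\sigma$ is at most
$$2k\,x(W_\sigma)+|R\cap W_\sigma|+4\sum_{a\notin Q}x(N(a)\cap W_\sigma)f_\sigma(a).$$
This bound does not depend on the stage. Since $\sum_ax(N(a)\cap W_\sigma)\leq\delta\,x(W_\sigma)$, its expectation is at most $(2k+t+4ek)\,x(W_\sigma)\leq14kt\,x(W_\sigma)$. Now \eqref{eq:scales}, \eqref{eq:good} and \eqref{eq:paid} give
$$\E M\leq4(64\cdot6+14\cdot128)\,k^2t\cdot\lp\leq10^4k^2t\cdot\lp,$$
as required.
\end{proof}

\subsection{The Effect of the Later Samples}

Fix a stage $(C_0,\ell,r)$. For $u\notin C_0$, let $X(u)=N(B)\cap C_0$, where $B$ is the smallest member of $\F(C_0)$ containing $u$. If no member contains $u$, let $X(u)=\emptyset$. Thus $|X(u)|<k$. For $C\supseteq C_0$ and $u\notin C$, define
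$$S_C(u)=\{u\}\cup\{a\in N(u)\setminus X(u):\ c_C(a)\leq c(u)\}.$$
We observe that
\begin{equation}\label{eq:inside}
\text{a member $A$ of $\F(C)$ that contains $u$ also contains $S_C(u)\cap C$.}
\end{equation}
Indeed, a neighbor of $u$ in $C\setminus A$ lies in $N(A)\cap C=N(A)\cap C_0$. It is outside the smallest member of $\F(C_0)$ containing $u$, so it belongs to $X(u)$.

\begin{lemma}\label{lem:gain}
Let $C\supseteq C_0$ and $u\notin C$, and let $y$ be the weights computed by Algorithm \ref{alg2} for $C$. Then
$$\Psi(C)-\Psi(C+u)\geq\sum_{A:\ u\notin A,\ A\cap S_C(u)\neq\emptyset}y_A\ -\ 2c(u).$$
\end{lemma}
\begin{proof}
Write $S=S_C(u)$. Let $\F'$ consist of the members of $\F(C)$ that avoid $S$ or contain $u$. This family is intersecting and contains $\F(C+u)$. Arcs with head $u$ leave no member of $\F(C+u)$. So $\Psi(C+u)$ is at most the cost of a cheapest cover of $\F'$.

Run the algorithm on $\F'$, treating the members that avoid $S$ first. By Lemma \ref{lem:frank}$(c)$, they receive the weights $y_A$. The sets chosen afterwards contain $u$, so they form an increasing sequence. Let $z$ be their total weight. For $0<\theta\leq z$, let $B_\theta$ be the set being raised when their accumulated weight reaches $\theta$. By Lemma \ref{lem:frank}$(b)$, it suffices to prove
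\begin{equation}\label{eq:z}
z\leq2c(u)+\sum_{A\ni u}y_A .
\end{equation}

If $\theta>c(u)$, then $S\subseteq B_\theta$. For nodes of $C$ this is \eqref{eq:inside}. If some $a\in S\setminus C$ were outside $B_\theta$, the arc $(u,a)$ would have load at least $\theta>c(a)$.

Let $A$ be either $V$ or a set of $\LL$ meeting $S$, and put
$$g(A)=\max_{a\in A\cap S}\ \sum_{A':\ a\in A'\subsetneq A}y_{A'}.$$

{\bf Claim.} If $c(u)+g(A)<\theta\leq z$, then $A\subseteq B_\theta$.

\medskip
We use induction on $|A|$. If the claim fails for $A$, then $A\cap B_\theta$ is a member of $\F(C)$ properly contained in $A$. Consider the original run at the moment when $A$ was chosen, or at the end of its loop if $A=V$. At that moment, some tight arc $e$ left $A\cap B_\theta$, and no tight arc left $A$. So both ends of $e$ are in $A$, and $e$ leaves $B_\theta$.

By laminarity, all sets of $\LL$ left by $e$ are proper subsets of $A$. Let $A_1\subsetneq\cdots\subsetneq A_p$ be those among them that meet $S$. Since $e$ is tight for $y$, the sets $B_{\theta'}$ put a total load of at most $y_{A_1}+\cdots+y_{A_p}$ on $e$. In particular, $p\geq1$. By the definition of $g$,
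$$g(A)\geq g(A_1)+y_{A_1}+\cdots+y_{A_p}.$$
By induction, the tail of $e$ lies in $B_{\theta'}$ whenever $c(u)+g(A_1)<\theta'\leq\theta$. So $e$ leaves all these sets, and they put on it a load of at least
$$\theta-c(u)-g(A_1)>y_{A_1}+\cdots+y_{A_p}.$$
This contradiction proves the claim.

\medskip
No $B_\theta$ equals $V$, so $z\leq c(u)+g(V)$. For $a\in S\setminus\{u\}$, the sets containing $a$ but not $u$ are left by the arc $(a,u)$. Hence $g(V)\leq c(u)+\sum_{A\ni u}y_A$, and \eqref{eq:z} follows.
\end{proof}

Lemma \ref{lem:gain} gives no credit for sets that touch $u$ only through $X(u)$. The next proof treats those sets separately, using $|X(u)|<k$.

\begin{lemma}\label{lem:later}
Let $C_\theta$ be the union of $C_0$ and a sample at rate $\theta/j$. Then
$$\E\Psi(C_\theta)\leq e^{-\theta/4}\Psi(C_0)+\big(8\theta+16+16ke^{-\theta/4}\big)\frac{\lp}{j}.$$
\end{lemma}
\begin{proof}
Write $C=C_\theta$ and $\psi(\theta)=\E\Psi(C_\theta)$, and let
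$$\gamma=\sum_{u\notin C}x_u\big(\Psi(C)-\Psi(C+u)\big).$$
Since the clocks are exponential, $\psi'(\theta)=-\E\gamma/j$. For $A\in\F(C)$, define
\begin{align*}
I_1(A)&=\{a\in A\setminus C:\ a\text{ has a strictly cheaper neighbor outside }A\cup C\},\\
I_2(A)&=\{u\notin A\cup C:\ A\cap S_C(u)\neq\emptyset\},\\
I_3(A)&=\{u\in N(A)\setminus C_0:\ A\cap X(u)\neq\emptyset\}.
\end{align*}
The definition of $I_3(A)$ does not involve the sample. Also, $I_3(A)\cap C=\emptyset$ for every $A\in\F(C)$.

Each $A\in\F(C)$ meets $C$, because $C$ is an $m$-DS and $\ell<m$. So $A\setminus I_1(A)$ is a side. Consider a neighbor $u\notin A\cup C$ of this side. It is adjacent to some $a\in A$ with $c_C(a)\leq c(u)$, and thus it lies in $I_2(A)\cup I_3(A)$. By \eqref{eq:lpcut},
\begin{equation}\label{eq:three}
j\leq x(I_1(A))+x(I_2(A))+x(I_3(A)).
\end{equation}

For $h>0$, let $Z_h=\{v\notin C_0:c(v)>h/4\}$. Call a point $(A,h)$ of the run for $C$ {\em exposed} if $x(I_3(A)\cap Z_h)\geq j/2$. Let $\xi$ be the measure of the exposed points.

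\medskip
{\bf Claim 1.} $\frac j2\big(\frac12\Psi(C)-\xi\big)\leq\gamma+4\,\lp$.

\medskip
At each ordinary point that is not exposed, \eqref{eq:three} gives
$$j/2\leq x(I_1(A))+x(I_2(A))+x(I_3(A)\setminus Z_h).$$
These points have measure at least $\Psi(C)/2-\xi$, and we integrate over them. The sets $A\in\LL$ with $a\in I_1(A)$ are nested. An arc from $a$ to a cheaper node outside the largest of them leaves them all, so their total weight is at most $c(a)$. Thus the first term contributes at most $\lp$. The second contributes at most $\gamma+2\,\lp$ by Lemma \ref{lem:gain}. The third contributes at most $\lp$ by Lemma \ref{lem:points}. This proves Claim 1.

\medskip
{\bf Claim 2.} $\E\xi\leq4(\theta+2ke^{-\theta/2})\,\lp/j$.

\medskip
Fix $h$. The sets carrying points of height $h$ are disjoint. So the expected number of them that meet $C\cap Z_h$ is at most $\theta\,x(Z_h)/j$.

Each of the others avoids $N[C\cap Z_h]$, because members of $\F(C)$ have no neighbor in $C\setminus C_0$. Put $C'=C\setminus Z_h$. The families $\F(C)$ and $\F(C')$ have the same members avoiding $N[C\cap Z_h]$, with the same leaving arcs. By Lemma \ref{lem:frank}$(c)$, these members get the same weights, and hence the same heights, in the runs for $C$ and $C'$.

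Condition on $C'$. In the run for $C'$, the sets carrying a point of height $h$ are disjoint. So each node $u$ belongs to $I_3(A)$ for at most $|X(u)|<k$ of them. Hence at most $2k\,x(Z_h)/j$ of them satisfy $x(I_3(A)\cap Z_h)\geq j/2$. Such a set is in $\F(C)$ only if no node of $I_3(A)\cap Z_h$ is sampled, which has conditional probability at most $e^{-\theta/2}$.

Thus the expected number of exposed points of height $h$ is at most $(\theta+2ke^{-\theta/2})\,x(Z_h)/j$. Since $\int_0^\infty x(Z_h)\,dh\leq4\,\lp$, Claim 2 follows.

\medskip
The two claims give
$$\psi'(\theta)\leq-\frac{\psi(\theta)}4+\big(2\theta+4+4ke^{-\theta/2}\big)\frac{\lp}j .$$
Multiplying by $e^{\theta/4}$ and integrating from $0$ proves the lemma.
\end{proof}

\subsection{Feasibility and Approximation Ratio}\label{sec:ratio}

\begin{lemma}\label{lem:feas}
Algorithm \ref{alg1} always outputs a $(k,m)$CDS.
\end{lemma}
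\begin{proof}
The set $C$ is an $m$-DS from line 3 on. By Lemma \ref{lem:cut}, it suffices to show by induction that after round $\ell$, every side has at least $\ell+1$ neighbors in $C$. Before the round, every side has at least $\ell$. If some side has exactly $\ell$, then $x(V\setminus C)\geq k-\ell$ by \eqref{eq:lpcut}, so the node $r$ exists.

Suppose that a side $A$ still has exactly $\ell$ neighbors in $C$ after the round. No node added in the round is in $N(A)$, and in particular $r\notin N(A)$. If $r\in A$, replace $A$ by the side $V\setminus N[A]$, whose neighborhood is contained in $N(A)$. So we may assume $r\notin N[A]$. Then $A$ was in $\F(C)$ when Algorithm \ref{alg2} was called, and line \ref{line:cover} gave it a new neighbor. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
For all $m\geq k\geq1$, Algorithm \ref{alg1} runs in polynomial time and outputs a $(k,m)$CDS $C$ with $\E\,c(C)\leq\rho\cdot\lp\leq\rho\cdot\opt$, where
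\begin{align*}
\rho&=\ln\delta+H(k)\big(36\ln(k^3\ln\delta)+O(1)\big)\\
&=\ln\delta+O\big(H(k)^2+H(k)\ln\ln\delta\big).
\end{align*}
The hidden constants are absolute.
\end{theorem}
\begin{proof}
The running time follows from Lemmas \ref{lem:dom} and \ref{lem:frank}, as the test in line 5 is a minimum node cut computation. Feasibility is Lemma \ref{lem:feas}.

Since $x(V)\geq k$ and $x\leq1$, we have $c(Q)\leq\lp$. Also $\E\,c(R)\leq t\cdot\lp$. Let $R_\theta$ be a sample at rate $\theta$. Lemma \ref{lem:dom}$(b)$ gives $\frac d{d\theta}\E\varphi(Q\cup R_\theta)\leq-\E\varphi(Q\cup R_\theta)$. So line 3 adds expected cost at most $e^{-t}(\delta+m)\lp\leq2\,\lp$.

Consider round $\ell$, with $j=k-\ell$. If its test succeeds, then $x(V\setminus C)\geq j$, so $c(r)\leq\lp/j$. Line \ref{line:sample} costs at most $t'\lp/j$ in expectation. The set $C_0$ obtained in line \ref{line:root} satisfies $\Psi(C_0)\leq M$, and $e^{-t'/4}=1/(k^3t)$. By Lemmas \ref{lem:later} and \ref{lem:first}, line \ref{line:cover} has expected cost at most
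$$\frac{\E M}{k^3t}+(8t'+32)\frac{\lp}j\leq(8t'+10032)\frac{\lp}j .$$
Summing over $j=1,\ldots,k$ gives
$$\E\,c(C)\leq\big(t+3+H(k)(9t'+10033)\big)\,\lp,$$
which is the stated bound.
\end{proof}

Since $\lp$ is known, one can repeat the algorithm until the cost is at most $(\rho+1)\lp$. By Markov's inequality, this takes at most $\rho+1$ runs in expectation.

To see that the leading term cannot be improved, we use a theorem of Chleb\'{\i}k and Chleb\'{\i}kov\'a \cite{CC}. It states that there is a constant $c_0$ such that, for every sufficiently large $B$, minimum dominating set in graphs of maximum degree at most $B$ is NP-hard to approximate within $\ln B-c_0\ln\ln B$.

\begin{theorem}\label{thm:hard}
For all $m\geq k\geq1$ and all sufficiently large $\delta\geq2m+2$, it is NP-hard to approximate MinW$(k,m)$CDS within $\ln\delta-O(\ln\ln\delta)$ in graphs of maximum degree at most $\delta$.
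\end{theorem}
\begin{proof}
Let $G_0$ have $n_0$ nodes and maximum degree at most $B=\delta-m-1\geq\delta/2$. As a backbone, take the $m$th power of a cycle on $2mn_0+1$ nodes, all of cost $0$. It is $2m$-regular and $2m$-connected. For each node $v$ of $G_0$, add two nodes $v'$ and $v''$ of cost $1$. Join $v'$ to $m$ backbone nodes and $v''$ to $m-1$ backbone nodes, using each backbone node at most once. Join $v''$ to $u'$ whenever $u=v$ or $uv$ is an edge of $G_0$. The resulting graph has maximum degree at most $\delta$.

If $D$ dominates $G_0$, then the backbone together with $\{v':v\in D\}$ is a $(k,m)$CDS of cost $|D|$. Conversely, a $(k,m)$CDS $C$ contains, for each $v$, either $v''$ or one of its neighbors $u'$. So $\{v:v'\in C\text{ or }v''\in C\}$ dominates $G_0$ and has at most $c(C)$ nodes. The reduction therefore preserves approximation ratios.
\end{proof}

\subsection{A Deterministic Algorithm for $k=1$}\label{sec:one}

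The constants in Theorem \ref{thm:main} are large. For $k=1$, a greedy algorithm gives a small explicit bound. Its analysis follows the pattern of \cite{Ruan,Zelikovsky}. Define
$$\pi(C)=\min_T\sum_{v\in V}(\deg_T(v)-1)\,c_C(v),\qquad\Phi(C)=\pi(C)+\varphi(C),$$
where $T$ ranges over the spanning trees of $G$. With edge weights $w(uv)=c_C(u)+c_C(v)$, we have $\pi(C)=\mst(G)-c_C(V)$, where $\mst$ denotes the weight of a minimum spanning tree. So $\Phi$ is computable in polynomial time.

\begin{algorithm}[ht]
\caption{}\label{alg3}
Input: An instance of MinW$(1,m)$CDS.

Output: A $(1,m)$CDS.
\begin{algorithmic}[1]
\State Set $C\leftarrow\{v:c(v)=0\}$.
\While{some $u\notin C$ has $\Phi(C)-\Phi(C+u)>c(u)$}
  \State Add to $C$ a node $u\notin C$ maximizing $(\Phi(C)-\Phi(C+u))/c(u)$.
\EndWhile
\State Output the union of the $m$-DS given by Lemma \ref{lem:dom}$(a)$ for $C$ and the non-leaves of a tree attaining $\pi(C)$.
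\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:one}
Algorithm \ref{alg3} has approximation ratio at most $2+\ln(2\delta+m-2)$. This is smaller than $2H(\delta+m-1)$ for all $\delta\geq3$ and $m\geq1$.
\end{theorem}
\begin{proof}
The non-leaves of a spanning tree form a CDS, and every superset of a CDS is connected. So the output is feasible. The last line adds cost at most $\Phi(C)$.

Let $C^*$ be an optimal solution. Take a spanning tree $T^*$ of $G$, rooted in $C^*$, in which all nodes outside $C^*$ are leaves. This tree and Lemma \ref{lem:dom}$(b)$ show that $\Phi(C)\leq(2\delta+m-1)\opt$ for all $C$. In particular, we may assume $\opt>0$. We next prove
\begin{equation}\label{eq:greedy}
\sum_{u\in C^*}\big(\Phi(C)-\Phi(C+u)\big)\geq\Phi(C)-\opt .
\end{equation}

For $F\subseteq E$, let $d(F)=\mst(G)-\mst(G/F)$. This is the integral over $s\geq0$ of the decrease in the number of components when $F$ is added to the graph $(V,\{e:w(e)\leq s\})$. The rank function of a graphic matroid is submodular, so $d$ is subadditive. For $u\in C^*$, let $Y_u$ be the set of children of $u$ in $T^*$, and let $F_u$ be the set of edges joining $u$ to $Y_u$. These edge sets partition $T^*$, so $\sum_{u\in C^*}d(F_u)\geq\mst(G)$.

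Together with a minimum spanning tree of $G/F_u$, the set $F_u$ forms a spanning tree of $G$. Its weight is $\mst(G)-d(F_u)+w(F_u)$, and $u$ has degree at least $|Y_u|$ in it. Hence
\begin{align*}
\pi(C)-\pi(C+u)&\geq d(F_u)-w(F_u)+(|Y_u|-1)c_C(u)\\
&=d(F_u)-c_C(Y_u)-c_C(u).
\end{align*}
The sum over $u\in C^*$ is at least $\mst(G)-c_C(V)-\opt=\pi(C)-\opt$. Adding Lemma \ref{lem:dom}$(b)$ for the incidence vector of $C^*$ gives \eqref{eq:greedy}.

By \eqref{eq:greedy}, the loop ends with $\Phi(C)\leq2\opt$. Let $p(z)=1$ for $z\leq2\opt$ and $p(z)=\opt/(z-\opt)$ for $z>2\opt$. By \eqref{eq:greedy} and the loop condition, a step that lowers $\Phi$ from $z_1$ to $z_2$ costs at most $(z_1-z_2)p(z_1)\leq\int_{z_2}^{z_1}p(z)\,dz$. The total cost, including the last line, is thus at most
$$\int_0^{(2\delta+m-1)\opt}p(z)\,dz=\big(2+\ln(2\delta+m-2)\big)\opt .$$

Finally, put $\nu=\delta+m-1\geq3$. The ratio is at most $2+\ln(2\nu-1)$, and $2+\ln5<2H(3)$. When $\nu$ increases by one, $\ln(2\nu-1)$ grows by at most $2/(2\nu-1)\leq2/(\nu+1)$, which is the growth of $2H(\nu)$.
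\end{proof}

\section{Conclusion and Discussion}

With unit weights, the coefficient $1$ has long been known for small $k$. Ruan et al.\ \cite{Ruan} obtained ratio $2+\ln\delta$ for CDS. Ratios $(1+o(1))\ln\delta$ followed for $k=1,2,3$ and $m\geq k$ \cite{Zhou1,Shi,Zhou2}. For general $m\geq k$, Zhang et al.\ \cite{Zhang} obtained a ratio of about $(2k-1)\ln\delta$. So Theorem \ref{thm:main} also improves on that bound.

With arbitrary weights, the closest earlier results are those of Zhou et al.\ \cite{Source} and Nutov \cite{Nutov}, and several of our tools come from this line of work. The function $q$ appears in \cite{Source}. Raising the connectivity one step at a time, with the fractional solution scaled by $1/(k-\ell)$, was applied to this problem by Fukunaga \cite{Fukunaga} and Nutov \cite{Nutov}. Treating newly bought nodes as targets of paths, as in Lemma \ref{lem:fan}, resembles the inflation step of \cite{Nutov}. For CDS, Ene, Korula and Vakilian \cite{Ene} bounded the integrality gap of a linear relaxation by $O(\ln n)$. Sampling followed by repair is a standard method for covering problems; see \cite{Srinivasan}.

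In this paper, we showed that the approximation threshold of MinW$(k,m)$CDS is $\ln\delta\pm O(\ln\ln\delta)$ for every fixed pair $m\geq k$. The main difficulty is to pay the term $\ln\delta$ only once, since paying it in every round would give $H(k)\ln\delta$. The deficient sets of a later round depend on the first sample, and there can be exponentially many candidates for them. The random fans of Lemma \ref{lem:fan} control all these candidates together.

Two questions remain open here. First, is ratio $(1+o(1))\ln\delta$ attainable uniformly for all $k\leq m\leq\delta$? We prove this only when $\ln k=o(\sqrt{\ln\delta})$. One factor $H(k)$ in our error term comes from the successive rounds. For edge-weighted $k$-connected spanning subgraphs, the corresponding logarithmic loss was recently removed \cite{kCS}. Second, can the ratio of Theorem \ref{thm:main} be achieved deterministically for $k\geq2$?

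\begin{thebibliography}{99}

\bibitem{Dai}
Dai, F., Wu, J.: On constructing $k$-connected $k$-dominating set in wireless ad hoc and sensor networks. Journal of Parallel and Distributed Computing \textbf{66}(7), 947--958 (2006).

\bibitem{Guha1}
Guha, S., Khuller, S.: Improved methods for approximating node weighted Steiner trees and connected dominating sets. Information and Computation \textbf{150}(1), 57--74 (1999).

\bibitem{Source}
Zhou, J., Ran, Y., Pardalos, P.M., Zhang, Z., Tang, S., Du, D.-Z.: A new approximation algorithm for minimum-weight $(1,m)$--connected dominating set. arXiv:2301.09247 (2023).

\bibitem{Nutov}
Nutov, Z.: Approximating $k$-connected $m$-dominating sets. Algorithmica \textbf{84}(6), 1511--1525 (2022). arXiv:1902.03548.

\bibitem{CC}
Chleb\'{\i}k, M., Chleb\'{\i}kov\'a, J.: Approximation hardness of dominating set problems in bounded degree graphs. Information and Computation \textbf{206}(11), 1264--1275 (2008).

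\bibitem{Carr}
Carr, R.D., Fleischer, L.K., Leung, V.J., Phillips, C.A.: Strengthening integrality gaps for capacitated network design and covering problems. In: SODA 2000, pp. 106--115.

\bibitem{Frank}
Frank, A.: Increasing the rooted-connectivity of a digraph by one. Mathematical Programming \textbf{84}, 565--576 (1999).

\bibitem{Ruan}
Ruan, L., Du, H., Jia, X., Wu, W., Li, Y., Ko, K.-I.: A greedy approximation for minimum connected dominating sets. Theoretical Computer Science \textbf{329}, 325--330 (2004).

\bibitem{Zelikovsky}
Zelikovsky, A.: Better approximation bounds for the network and Euclidean Steiner tree problems. Technical Report CS-96-06, University of Virginia (1996).

\bibitem{Zhou1}
Zhou, J., Zhang, Z., Wu, W., Xing, K.: A greedy algorithm for the fault-tolerant connected dominating set in a general graph. Journal of Combinatorial Optimization \textbf{28}(1), 310--319 (2014).

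\bibitem{Shi}
Shi, Y., Zhang, Y., Zhang, Z., Wu, W.: A greedy algorithm for the minimum 2-connected $m$-fold dominating set problem. Journal of Combinatorial Optimization \textbf{31}(1), 136--151 (2016).

\bibitem{Zhou2}
Zhou, J., Zhang, Z., Tang, S., Huang, X., Mo, Y., Du, D.-Z.: Fault-tolerant virtual backbone in heterogeneous wireless sensor network. IEEE/ACM Transactions on Networking \textbf{25}(6), 3487--3499 (2017).

\bibitem{Zhang}
Zhang, Z., Zhou, J., Tang, S., Huang, X., Du, D.-Z.: Computing minimum $k$-connected $m$-fold dominating set in general graphs. INFORMS Journal on Computing \textbf{30}(2), 217--224 (2018).

\bibitem{Fukunaga}
Fukunaga, T.: Approximation algorithms for highly connected multi-dominating sets in unit disk graphs. Algorithmica \textbf{80}(11), 3270--3292 (2018).

\bibitem{Ene}
Ene, A., Korula, N., Vakilian, A.: Connected domatic packings in node-capacitated graphs. arXiv:1305.4308 (2013).

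\bibitem{Srinivasan}
Srinivasan, A.: New approaches to covering and packing problems. In: SODA 2001, pp. 567--576.

\bibitem{kCS}
Constant-factor approximations for minimum-cost $k$-connected spanning subgraphs. Preprint, arXiv:2612.09940 (2026).

\end{thebibliography}
\end{document}
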